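\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[letterpaper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title{Detecting and Registering Weakly Correlated Images\\
under an Unknown Deformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two arrays of standard Gaussian variables are observed on $d$-dimensional boxes
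of side of order $n$. Either the arrays are independent, or an unknown injective
Lipschitz map pairs their entries, and paired entries have correlation $\rho$.
For small $\rho$, the entropy of the class of maps far exceeds the mutual
information of the aligned arrays. We show that no positive critical correlation
results from this. For every $\rho>0$, dimension and Lipschitz constant, the
correlation can be detected with error exponentially small in the volume, and the
map can be estimated in polynomial time with an expected error at each site that
is bounded in $n$. Detection remains possible when $\rho\ge C/\sqrt{\log n}$, even
over a larger class of maps that allows cropping and tearing at every scale. For
that class the order $1/\sqrt{\log n}$ is optimal. For Lipschitz maps alone,
detection is impossible when $\rho\ll(\log n)^{-d-1/2}$. The test is an iterated
quadratic form on the product of the two boxes.
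\end{abstract}

\noindent{\small\emph{AMS subject classifications.} Primary 62C20, 62G10;
secondary 62H35, 60K35.\\
\emph{Keywords.} Image registration, correlation detection, minimax testing,
multi-scale analysis.}

\section{Introduction}

\subsection{General problem}

Consider two noisy images, the second of which may be a deformed copy of the
first. One would like to decide whether it is, and if so to recover the
deformation. The second task is known as registration. Both tasks also arise in
watermarking, where the first image is a secret random pattern, the second carries
a faint copy of it, and local bending is a standard attack \cite{PAK}.

When the deformation belongs to a small family, such as the translations, one can
try every candidate. A union bound shows that this works once the mutual
information of the aligned images exceeds the logarithm of the number of
candidates; see Raman and Varshney \cite{RV} for a finite-sample analysis. At the
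other extreme the pairing is an arbitrary permutation. This is the broken sample
problem, in which a fixed Gaussian correlation $\rho<1$ cannot be detected
consistently \cite{BH}; see \cite{KN,EH,GWX} for multivariate versions. In
dimension one, deformations with a known law are studied in the theory of
deletion channels; see \cite{Cubic} for a recent result on i.i.d.\ inputs.

Elastic deformations fall between the two extremes. Their number is exponential
in the volume, so the union bound requires $\rho$ to exceed a positive constant.
The difficulty is not just in the bound. Basu, Sidoravicius and Sly \cite{BSS}
proved that an i.i.d.\ binary field on $\Z^2$ can be embedded in an
\emph{independent} one by an injective Lipschitz map, if the Lipschitz constant is
large. Thus even a perfect match is no evidence of correlation. This raises the
question whether a large enough Lipschitz constant hides a small enough
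correlation from every test. To our knowledge it has not been answered for images.

We answer it in the negative, in every dimension, both for detection and for
registration (Theorem \ref{fixed}). We also let $\rho$ tend to zero, and find the
detection threshold up to a constant factor for a wider class of deformations
(Theorem \ref{threshold}).

The graph of a deformation is a $d$-dimensional subset of $\Z^{2d}$, and its pairs
of points carry comparable information at all scales. Quadratic forms that add up
such contributions were used for disordered polymers by Giacomin, Lacoin and
Toninelli \cite{GLT} and by Lacoin \cite{La}, and forms of higher degree by Berger
and Lacoin \cite{BL}. The technique of iterating a quadratic form over successive
bands of scales, so that the signal is squared at each step, is due to Chatterjee
and Zeitouni \cite{CZ}, who used it to detect a path in planar i.i.d.\ noise.
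Our noise is the array of products of entries of the two images. It has rank one,
so its blocks are far from independent. We use orthogonality under the null
hypothesis, and positivity and hypercontractivity under the alternative.

\subsection{Mathematical formulation of the problem}

Fix integers $d,K\ge1$, let $V_n=\{0,\dots,n-1\}^d$, and write $|\cdot|$ for the
supremum norm. We observe $X=(X_u:u\in V_n)$ and $Y=(Y_v:v\in V_{Kn})$, all of
whose entries are $N(0,1)$. A \emph{deformation} is an injection $\ph$ from a set
$D\subset V_n$ into $V_{Kn}$, and its \emph{graph} is
$G_\ph=\{(u,\ph(u)):u\in D\}\subset\Z^{2d}$. Given $\rho\in(0,1)$ and a class
$\mathscr F$ of deformations, we compare two hypotheses.
\begin{itemize}
\item \textbf{Null hypothesis}, with law $\pr_0$: all entries are independent.
\item \textbf{Alternative}, with law $\pr_\ph$ for some $\ph\in\mathscr F$: each
pair $(X_u,Y_{\ph(u)})$, $u\in D$, is jointly Gaussian with correlation $\rho$.
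These pairs and the unpaired entries are mutually independent.
\end{itemize}
Note that $\ph$ is arbitrary in $\mathscr F$, but does not depend on the arrays.
The risk of a $\{0,1\}$-valued test $T$ is
\[
\gamma(T)=\pr_0(T=1)+\max_{\ph\in\mathscr F}\pr_\ph(T=0).
\]
Tests $T_n$ are \emph{asymptotically powerful} if $\gamma(T_n)\to0$, and
\emph{asymptotically powerless} if $\liminf\gamma(T_n)\ge1$.

For $r$ a power of two, an \emph{$r$-cube} of $\Z^p$ is a set
$rw+\{0,\dots,r-1\}^p$ with $w\in\Z^p$. We consider two classes.
\begin{itemize}
\item The \emph{Lipschitz class} $\sL_n$ consists of the deformations with $D=V_n$
and $|\ph(u)-\ph(u')|\le K|u-u'|$ for all $u,u'$.
\item For $A\ge1$, the \emph{rough class} $\sR_n(A)$ consists of the deformations
such that $\#G_\ph\ge n^d/A$ and, for every power of two $r\le n$,
\begin{equation}\label{cover}
G_\ph\text{ meets at most }A(n/r)^d\text{ of the $r$-cubes of }\Z^{2d}.
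\end{equation}
\end{itemize}
The box $V_n$ meets at most $(2n/r)^d$ of the $r$-cubes of $\Z^d$, and a
$K$-Lipschitz image of one of them meets at most $(K+1)^d$. Hence
\begin{equation}\label{inclusion}
\sL_n\subset\sR_n\big((2K+2)^d\big).
\end{equation}
For large $A$, the rough class also contains the $K$-Lipschitz deformations defined
on any fixed fraction of the sites, and the maps that rearrange the subcubes of
every dyadic cube.

\subsection{Main results}

\begin{thm}\label{fixed}
There is a constant $C=C(d,K)$ such that the following holds for all
$\rho\in(0,1)$ and $n\ge2$, with $R=\exp(C/\rho^2)$.
\begin{enumerate}
\item[(a)] If $n\ge R$, there is a test for $\sL_n$ whose two error probabilities
are at most $\exp(-(n/R)^d)$.
\item[(b)] There is an estimator $\hat\ph$, computable in time polynomial in $n$,
such that for every $\ph\in\sL_n$,
\[
\max_{u\in V_n}\E_\ph|\hat\ph(u)-\ph(u)|\le R,\qquad
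\pr_\ph\Big(\max_{u\in V_n}|\hat\ph(u)-\ph(u)|>R\log n\Big)\le 3n^{-d}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{threshold}
Fix $A\ge2^d$ and let $\rho=\rho_n$. There are constants $C=C(d,K,A)$ and
$c=c(d)>0$ with the following properties.
\begin{enumerate}
\item[(a)] If $\rho_n^2\log n\ge C$, there are asymptotically powerful tests for
$\sR_n(A)$, computable in polynomial time. By \eqref{inclusion}, the same is true
for $\sL_n$.
\item[(b)] If $\rho_n^2\log n\le c$, all tests for $\sR_n(A)$ are asymptotically
powerless.
\item[(c)] If $K\ge3$ and $\rho_n^2(\log n)^{2d+1}\to0$, all tests for $\sL_n$ are
asymptotically powerless.
\end{enumerate}
\end{thm}

\begin{rem}
For the rough class the threshold is therefore of order $(\log n)^{-1/2}$. For the
Lipschitz class we only place it between two powers of $\log n$, and we do not
determine its order. Likewise, for $K\ge4$ and small $\rho$, the error $R$ in
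Theorem \ref{fixed}(b) cannot be made smaller than $\exp(c\rho^{-2/(2d+1)})$
(Remark \ref{reglower}), but we do not know the right power of $\rho$.
\end{rem}

\begin{rem}\label{general}
Theorem \ref{fixed} does not need Gaussian variables. It holds, with some finite
$R$, whenever the paired entries have a known common joint law that is not a
product and the unpaired entries have its marginals. See Remark \ref{signs}.
\end{rem}

\subsection{Notation}

We write $X_U=\prod_{u\in U}X_u$ and $Y_W=\prod_{v\in W}Y_v$. A cube $Q$ of
$\Z^{2d}$ is a product of two cubes of $\Z^d$, denoted $\row(Q)$ and $\col(Q)$.
Points are identified with $1$-cubes. Two cubes of side at most $r$ are
\emph{$r$-separated} if their rows lie in different $r$-cubes and their columns
lie in different $r$-cubes. Since deformations are injective functions, for every
$r$-cube $B$ of $\Z^d$ we have
\begin{equation}\label{cap}
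\#\big(G_\ph\cap(B\times\Z^d)\big)\le r^d,\qquad
\#\big(G_\ph\cap(\Z^d\times B)\big)\le r^d .
\end{equation}
Running times count arithmetic operations, with $d,K,A$ fixed. Tests and
estimators may use auxiliary randomness.

\section{Proof of Theorem \ref{threshold}}

\subsection{Upper bound for the detection threshold}

Part (a) follows from the next proposition. We will apply the same proposition to
boxes of bounded size in Section \ref{sec:fixed}.

\begin{prop}\label{test}
There are a constant $C_0=C_0(d,K,A)$ and polynomial time tests $T_n$ such that,
whenever $\rho^2\log n\ge C_0$,
\[
\pr_0(T_n=1)\le1/n\quad\text{and}\quad
\pr_\ph(T_n=0)\le1/n\ \text{ for all }\ph\in\sR_n(A).
\]
\end{prop}

As $\rho<1$, by increasing $C_0$ we may assume throughout that $n$ is larger than
any given function of $d,K,A$.

\subsubsection{Quadratic forms on the product of the two boxes}

Let $s$ be the least integer with $2^s\ge16A^2$, and let $k=2^J$ be the power of
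two satisfying
\begin{equation}\label{kdef}
\frac{\log_2n}{100+4s}<k\le\frac{\log_2n}{50+2s}.
\end{equation}
Put $\ell_0=1$, and for $1\le i\le J$ define
\[
b_i=2^{s+i},\qquad L_i=2^{-i}k,\qquad \ell_i=\ell_{i-1}b_i^{L_i},\qquad
\cS_i=\{\ell_{i-1}b_i^{\,t}:1\le t\le L_i\}.
\]
Thus $\cS_i$ is a band of $L_i$ scales between $\ell_{i-1}$ and $\ell_i$. Since
$\log_2\ell_J=k\sum_{i\le J}(s+i)2^{-i}\le k(s+2)$, we have
\begin{equation}\label{top}
\ell_J\le\sqrt n .
\end{equation}

For an $\ell_i$-cube $Q$ and $r\in\cS_i$, let $\cP_r(Q)$ be the set of unordered
pairs of $\ell_{i-1}$-cubes in $Q$ that lie in a common $r$-cube and are
$(r/b_i)$-separated. These sets are disjoint for different $r\in\cS_i$, because
$r'>r$ implies $r'/b_i\ge r$.

Set $Z_0((u,v))=X_uY_v$ for $(u,v)\in V_n\times V_{Kn}$, and $Z_0=0$ elsewhere. For
an $\ell_i$-cube $Q$ define recursively
\begin{equation}\label{Zdef}
Z_i(Q)=\frac1{\sqrt{L_i}}\sum_{r\in\cS_i}
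\Big(\frac{\ell_{i-1}^2}{\ell_i\,r}\Big)^{d}
\sum_{\{P,P'\}\in\cP_r(Q)}Z_{i-1}(P)\,Z_{i-1}(P').
\end{equation}
Only the cubes meeting $V_n\times V_{Kn}$ matter, so all these variables can be
computed in polynomial time. We need three of their properties, which are proved
in \S\ref{sec:forms}.

\begin{lem}\label{forms}
Let $0\le i\le J$, and let $Q,Q'$ be $\ell_i$-cubes.
\begin{enumerate}
\item[(1)] $Z_i(Q)$ is a linear combination, with nonnegative coefficients, of
monomials $X_UY_W$ with $U\subset\row(Q)$, $W\subset\col(Q)$ and $\#U=\#W=2^i$.
\item[(2)] $\E_0Z_i(Q)^2\le1$.
\item[(3)] If $Q,Q'$ are $\ell_i$-separated, then for every deformation $\ph$,
\[
\E_\ph[Z_i(Q)Z_i(Q')]\ge\E_\ph Z_i(Q)\cdot\E_\ph Z_i(Q').
\]
\end{enumerate}
\end{lem}

\subsubsection{Growth of the signal}

Define $a_0=\rho$ and $a_i=a_{i-1}^2\sqrt{L_i}/(2b_i)$. The next lemma shows that
$a_i$ measures the signal after $i$ steps, once a small part of the graph has been
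discarded at each step.

\begin{lem}\label{signal}
For every $\ph\in\sR_n(A)$ there are sets $G_\ph=G_0\supset G_1\supset\dots\supset
G_J$ such that $\#G_J\ge n^d/(2A)$ and, for all $i$ and all $\ell_i$-cubes $Q$,
\begin{equation}\label{mean}
\E_\ph Z_i(Q)\ge a_i\,\ell_i^{-d}\,\#(G_i\cap Q).
\end{equation}
\end{lem}

\begin{proof}
For $i=0$, \eqref{mean} is an equality. Suppose that $G_{i-1}$ has been
constructed. Call $z\in G_{i-1}$ \emph{light} at scale $r\in\cS_i$ if the $r$-cube
containing $z$ has fewer than $4r^d/b_i$ points of $G_{i-1}$. By \eqref{cover}, at
most $4An^d/b_i$ points are light at a given scale. Let $G_i$ consist of the points
of $G_{i-1}$ that are light at no more than $L_i/2$ scales. By Markov's inequality,
$\#(G_{i-1}\setminus G_i)\le8An^d/b_i$. The total number of points discarded in all
steps is therefore at most $8A2^{-s}n^d\le n^d/(2A)$, which gives the bound on
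$\#G_J$.

Suppose that $z\in G_{i-1}$ is not light at scale $r$. By \eqref{cap}, at most
$2(r/b_i)^d\le2r^d/b_i$ points of $G_{i-1}$, including $z$ itself, fail to be
$(r/b_i)$-separated from $z$. So at least $2r^d/b_i$ points of $G_{i-1}$ in the
$r$-cube of $z$ are $(r/b_i)$-separated from it. Counting unordered pairs of points
gives
\[
\sum_{\{P,P'\}\in\cP_r(Q)}\#(G_{i-1}\cap P)\,\#(G_{i-1}\cap P')
\ge\frac{r^d}{b_i}\,\#\{z\in G_{i-1}\cap Q:\ z\text{ is not light at scale }r\}.
\]
Take expectations in \eqref{Zdef}, and apply Lemma \ref{forms}(3), the induction
hypothesis and the last display. Each point of $G_i\cap Q$ is counted for at least
$L_i/2$ values of $r$, so
\[
\E_\ph Z_i(Q)\ge\frac{a_{i-1}^2}{\sqrt{L_i}\,b_i\,\ell_i^d}\cdot
\frac{L_i}2\,\#(G_i\cap Q).
\]
This is \eqref{mean}.
\end{proof}

After one step the signal $a_1$ has order $\rho^2\sqrt{\log n}$, which is large only
if $\rho\gg(\log n)^{-1/4}$. To see the effect of all $J$ steps, put
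$t_i=2^{-s-4-3i/2}\sqrt k\,a_i$. Since $a_i=2^{-s-1-3i/2}\sqrt k\,a_{i-1}^2$, we have
$t_i=t_{i-1}^2$. Hence
\begin{equation}\label{aJ}
a_J=2^{s+4}k\,t_J\ge t_0^{\,k}=\big(2^{-s-4}\rho\sqrt k\big)^k .
\end{equation}

\subsubsection{A moment bound for polynomials}

We will not estimate the variance of $Z_J(Q)$ under the alternative. Instead we use
the following standard consequence of hypercontractivity.

\begin{thm}[See {\cite[Chapters 9--11]{OD}}]\label{hyper}
If $Z$ is a polynomial of degree at most $p$ in jointly Gaussian variables, then
$\E Z^4\le9^p(\E Z^2)^2$. If $Z$ is a sum of functions each depending on at most $p$
members of an i.i.d.\ family, whose law has finitely many atoms, all of mass at
least $\lambda$, then $\E Z^4\le(9/\lambda)^p(\E Z^2)^2$.
\end{thm}

By Lemma \ref{forms}(1), $Z=Z_J(Q)$ has degree at most $2k$. Apply the
Paley--Zygmund inequality to $Z^2$, and use $\E_\ph Z^2\ge(\E_\ph Z)^2$ and
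\eqref{kdef}. This gives
\begin{equation}\label{PZ}
\pr_\ph\big(|Z|\ge\tfrac12\E_\ph Z\big)\ge\tfrac9{16}\,9^{-2k}\ge\tfrac12n^{-1/4}.
\end{equation}

\subsubsection{Proof of the upper bound}

\begin{proof}[Proof of Proposition \ref{test}]
Write $\ell=\ell_J$. Set $T_n=1$ if $|Z_J(Q)|\ge n^{d+1}$ for some $\ell$-cube $Q$,
and $T_n=0$ otherwise. By Lemma \ref{forms}(2) and a union bound,
\[
\pr_0(T_n=1)\le(Kn)^{2d}n^{-2d-2}\le1/n .
\]

Now let $\ph\in\sR_n(A)$. If $C_0$ is large enough, \eqref{kdef} gives
$2^{-s-4}\rho\sqrt k\ge2^{(d+2)(100+4s)}$, and then $a_J\ge n^{d+2}$ by \eqref{aJ}.
Call an $\ell$-cube \emph{heavy} if it contains at least $\ell^d/(4A^2)$ points of
$G_J$. For a heavy cube $Q$, \eqref{mean} gives $\E_\ph Z_J(Q)\ge2n^{d+1}$. By
\eqref{PZ},
\begin{equation}\label{one}
\pr_\ph\big(|Z_J(Q)|\ge n^{d+1}\big)\ge\tfrac12n^{-1/4}.
\end{equation}

It remains to find many heavy cubes with independent statistics. By \eqref{cover},
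the cubes that are not heavy contain at most $n^d/(4A)$ points of $G_J$ in total. No
cube contains more than $\ell^d$ points. So the number $N$ of heavy cubes is at
least $(n/\ell)^d/(4A)$.

Join two distinct heavy cubes $Q,Q'$ by an edge if $G_\ph$ meets
$\row(Q)\times\col(Q')$ or $\row(Q')\times\col(Q)$. By \eqref{cap}, at most $4A^2$
heavy cubes have a given row, and the same holds for columns. By \eqref{cover}, the
number of edges is thus at most $16A^5(n/\ell)^d\le64A^6N$. Tur\'an's theorem and
\eqref{top} provide at least
\[
\frac N{129A^6}\ge\frac{\sqrt n}{516A^7}
\]
heavy cubes, no two of which are joined. They have distinct rows and distinct
columns, since each of them meets $G_\ph$. Moreover, no pair $(X_u,Y_{\ph(u)})$ is
involved in two of them. Their statistics are therefore mutually independent, and
\eqref{one} yields
\[
\pr_\ph(T_n=0)\le\exp\big(-n^{1/4}/(1032A^7)\big)\le1/n. \qedhere
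\]
\end{proof}

\begin{rem}\label{signs}
Let the paired entries be distributed as a dependent pair $(\xi,\zeta)$. Centering
suitable indicators gives functions $f,g$, bounded by $1$, with
$\E f(\xi)=\E g(\zeta)=0$ and $\theta=\E f(\xi)g(\zeta)\in(0,1/4]$. Replace each
$X_u$ and $Y_v$, independently, by a random sign with conditional mean $f(X_u)$ or
$g(Y_v)$. The new entries have mean $0$ and variance $1$, and paired entries have
correlation $\theta$. Lemmas \ref{forms} and \ref{signal} use nothing else about the
law of a pair. That law now has four atoms, each of mass at least $1/8$, and an
unpaired entry can be regarded as half of a pair. By Theorem \ref{hyper},
\eqref{PZ} holds with $72$ in place of $9$, since $72^{2k}\le n^{1/4}$. So
Proposition \ref{test} holds with $\theta$ in place of $\rho$. Section
\ref{sec:fixed} uses only this proposition, and Remark \ref{general} follows.
\end{rem}

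\subsection{Lower bounds for the detection threshold}

We use the second moment method with a multi-scale prior, as was done for hidden
paths in \cite{ACHZ}. Let $\Lambda_\ph=d\pr_\ph/d\pr_0$, and let $\ph,\ph'$ be
independent samples from a prior on the class. The total variation distance between
$\pr_0$ and the mixture of the laws $\pr_\ph$ is at most $\chi/2$, where
\[
\chi^2=\E_{\ph,\ph'}\,\E_0[\Lambda_\ph\Lambda_{\ph'}]-1 .
\]
Every test therefore has risk at least $1-\chi/2$.

A \emph{cycle of length $l$} of $(\ph,\ph')$ is a cyclic sequence of distinct sites
$u_1,\dots,u_l$ with $\ph(u_i)=\ph'(u_{i+1})$, where $u_{l+1}=u_1$. Different cycles
are disjoint. The following identity is familiar from work on correlated databases
\cite{KN,EH}; we prove it in \S\ref{sec:cycles}.

\begin{lem}\label{cycles}
$\E_0[\Lambda_\ph\Lambda_{\ph'}]=\prod(1-\rho^{2l})^{-1}$, where the product runs
over the cycles of $(\ph,\ph')$ and $l$ is the length of the cycle.
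\end{lem}

\subsubsection{The rough class}

\begin{proof}[Proof of Theorem \ref{threshold}(b)]
Let $h=\lfloor\log_2n\rfloor$. By bisecting $V_{2^h}$ along the coordinates in
cyclic order, identify it with the leaves of a binary tree of depth $dh$. Let $\ph$
be a uniform automorphism of this rooted tree. It maps $r$-cubes onto $r$-cubes for
every $r\le2^h$, so it belongs to $\sR_n(2^d)$.

The cycles of $(\ph,\ph')$ are those of the uniform automorphism
$\ph'^{-1}\circ\ph$. Let $1+e_m(x)$ be the mean of $\prod(1-x^l)^{-1}$, taken over
the cycles on the leaves of a uniform automorphism of the tree of depth $m$. Then
$e_0(x)=x/(1-x)$ and $\chi^2=e_{dh}(\rho^2)$.

With probability $1/2$, an automorphism of depth $m+1$ preserves the two principal
subtrees, and it then acts on them independently and uniformly. Otherwise it
exchanges them, and its cycle lengths are twice those of a uniform automorphism of
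depth $m$. Thus
\[
e_{m+1}(x)=e_m(x)+\tfrac12e_m(x)^2+\tfrac12e_m(x^2).
\]
The power series $e_m$ has nonnegative coefficients and no constant term, and
$e_m(x)\ge x$. Hence $e_m(x^2)\le xe_m(x)\le e_m(x)^2$. It follows that
$e_{m+1}\le e_m+e_m^2$, and so $1/e_{m+1}\ge1/e_m-1$. Summing over $m$,
\[
\chi^{-2}\ge\rho^{-2}-1-dh .
\]
If $\rho^2\log n\le c$ with $c=c(d)$ small, this gives $\chi^2\le2\rho^2\to0$.
\end{proof}

\subsubsection{The Lipschitz class}

\begin{proof}[Proof of Theorem \ref{threshold}(c)]
We may assume that $\rho\le1/2$. Let $h=\lfloor\log_2n\rfloor$, $H=h+1$ and
$\delta=1/(4d^2H^2)$. Let $\psi(x)=\prod_{i\le d}(1-|x_i|)_+$, and let $\xi_{j,w}$
be independent and uniform on $[0,1]^d$. Define
\begin{equation}\label{fdef}
f(u)=\delta\sum_{j=0}^h2^j\sum_{w\in\Z^d}\xi_{j,w}\,\psi(2^{-j}u-w),\qquad
\ph(u)=2u+\lfloor f(u)\rfloor,
\end{equation}
where the integer part is taken in each coordinate. Each inner sum is a multilinear
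interpolation of values in $[0,1]^d$. So $f$ takes values in $[0,n/2]^d$, and its
Lipschitz constant is at most $\delta dH=1/(4dH)$. Consequently $\ph$ maps $V_n$
into $V_{3n}$ and satisfies $|u-u'|\le|\ph(u)-\ph(u')|\le3|u-u'|$. In particular
$\ph\in\sL_n$.

Let $(f',\ph')$ be an independent copy, and consider a cycle $u_1,\dots,u_l$ with
$l\le dH$. Put $\Delta=\max_i|u_{i+1}-u_i|$ and $g=f(u_1)-f'(u_1)$. All sites of the
cycle are within $dH\Delta$ of $u_1$, so on the cycle $f$ and $f'$ stay within
$\Delta/4$ of their values at $u_1$. Since
$2(u_{i+1}-u_i)=\lfloor f(u_i)\rfloor-\lfloor f'(u_{i+1})\rfloor$, we get
\[
|2(u_{i+1}-u_i)-g|\le1+\Delta/2\quad\text{for all }i .
\]
Averaging around the cycle gives $|g|\le1+\Delta/2$. Substituting this back gives
$2\Delta\le2+\Delta$. Hence $\Delta\le2$ and $|g|\le2$. The number of cycles of
length at most $dH$ is therefore bounded by
\[
\mathcal N=\#\{u\in V_n:|f(u)-f'(u)|\le2\}.
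\]
Each of them contributes a factor of at most $1+2\rho^2$ in Lemma \ref{cycles}.
There are at most $n^d$ longer cycles, and each contributes at most $1+2n^{-2d}$.
Thus
\[
1+\chi^2\le\exp(2n^{-d})\,\E(1+2\rho^2)^{\mathcal N}
=\exp(2n^{-d})\sum_{m\ge0}(2\rho^2)^m\,\E\binom{\mathcal N}m .
\]
Lemma \ref{near} below states that $\E\binom{\mathcal N}m\le(C_1H^{2d+1})^m$ with
$C_1=C_1(d)$. We conclude that
\begin{equation}\label{chiL}
1+\chi^2\le\exp(2n^{-d})\sum_{m\ge0}\big(2C_1\rho^2H^{2d+1}\big)^m ,
\end{equation}
and the right side tends to $1$.
\end{proof}

\begin{rem}\label{reglower}
Let $K\ge4$ and $n=\lfloor\exp(c\rho^{-2/(2d+1)})\rfloor$, with $c$ and $\rho$ small.
Then \eqref{chiL} gives $\chi\le1/4$, both for the prior \eqref{fdef} and for its
translate by $(n,\dots,n)$. The two mixtures are within $1/4$ of each other in total
variation, while their values of $\ph(0)$ are at distance at least $n/2$. So every
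estimator of $\ph(0)$ has expected error at least $3n/32$ for some $\ph\in\sL_n$.
\end{rem}

\section{Proof of Theorem \ref{fixed}}\label{sec:fixed}

Proposition \ref{test} makes both error probabilities small on boxes of a fixed size
$M$. On that scale a Lipschitz map has a number of local choices that does not depend
on $M$. A union bound over the coarse-grained maps is then affordable.

\subsection{The coarse-grained problem}

Put $K'=2K+1$, $\kappa=(K')^d$ and $\Gamma=4\kappa(2K')^d$. Let
$M=\lceil\exp(C_2/\rho^2)\rceil$, where $C_2=C_2(d,K)$ is large. In particular we
require $C_2\ge C_0(d,K',(2K+2)^d)$ and
\begin{equation}\label{eps}
\varepsilon:=2M^{-1/(2\Gamma)}\le\big(4^{d+1}\kappa^2\big)^{-1}.
\end{equation}
We prove the theorem for any $R\ge M^4$. If $n<M^3$, part (a) is void, and part (b)
holds for any estimator with values in $V_{Kn}$. So we assume that $n\ge M^3$. For
large $C_2$ this implies
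\begin{equation}\label{room}
n\ge2M\lceil d\log_2(Kn)\rceil .
\end{equation}

Extend $Y$ to all of $\Z^d$ by independent unpaired entries. For $y\in\Z^d$ define
the window
\[
W(y)=My+\{-KM,\dots,(K+1)M-1\}^d .
\]
It has side $K'M$, and $W(y)$ meets $W(y')$ only if $|y-y'|<K'$.

A \emph{chain} is a sequence of disjoint boxes $B_i=x_i+V_M\subset V_n$,
$1\le i\le m$, with $|x_{i+1}-x_i|=M$. Fix a chain. We say that the pair $(i,y)$
\emph{passes} if the test $T_M$ of Proposition \ref{test}, with $K'$ in place of $K$,
returns $1$ on the restrictions of $X$ to $B_i$ and of $Y$ to $W(y)$.

A sequence $\mathbf y=(y_1,\dots,y_m)$ in $\Z^d$ is \emph{admissible} if
$My_1\in V_{Kn}$, if $|y_{i+1}-y_i|\le K$ for all $i$, and if no value occurs more
than $\kappa$ times. Its \emph{pairs} are $(1,y_1),\dots,(m,y_m)$. Each $y_i$ has at
most $\kappa$ possible successors.

For $\ph\in\sL_n$ put $y_i^*=\lfloor\ph(x_i)/M\rfloor$. Then
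$\ph(B_i)\subset W(y_i^*)$. The sets $\ph(B_i)$ are disjoint and have $M^d$ points
each, while a window has $\kappa M^d$ points. Hence $\mathbf y^*$ is admissible.

Under $\pr_\ph$, call a pair $(i,y)$ \emph{false} if $|y-y_i^*|\ge K'$. Under
$\pr_0$, call every pair false. The two arrays examined by a false pair are
independent, so it passes with probability at most $1/M$. By \eqref{inclusion}, the
pair $(i,y_i^*)$ fails with $\pr_\ph$-probability at most $1/M$. The next lemma,
proved in \S\ref{sec:dep}, controls the dependence between these events.

\begin{lem}\label{dep}
Let $1\le j\le m$. If $\mathbf y$ is admissible and its first $j$ pairs are false,
then the probability that at least $j/2$ of them pass is at most $\varepsilon^j$.
Under $\pr_\ph$, the probability that at least $j/2$ of the first $j$ pairs of
$\mathbf y^*$ fail is at most $\varepsilon^j$.
\end{lem}

\subsection{Detection with exponentially small error}

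\begin{proof}[Proof of Theorem \ref{fixed}(a)]
Take a chain that snakes through a grid of $m=\lfloor n/M\rfloor^d$ boxes. Reject the
null hypothesis if some admissible sequence has at least $m/2$ passing pairs. By
\eqref{room}, $(Kn)^d\le2^m$, so there are at most $(2\kappa)^m$ admissible
sequences. Lemma \ref{dep} and \eqref{eps} bound both error probabilities by
$4^{-m}$, which is at most $\exp(-(n/R)^d)$.
\end{proof}

\subsection{Registration}

\begin{proof}[Proof of Theorem \ref{fixed}(b)]
Fix $u\in V_n$ and let $m=\lceil d\log_2(Kn)\rceil$. By \eqref{room}, there is a
straight chain of $m$ boxes with $u\in B_1$. For an admissible $\mathbf y$, let
$\tau(\mathbf y)$ be the largest $j\le m$ such that fewer than $j/2$ of its first $j$
pairs pass, with $\tau(\mathbf y)=0$ if there is none. Choose an admissible
$\hat{\mathbf y}$ that minimizes $\tau$, and set $\hat\ph(u)=M\hat y_1$. There are at
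most $(2\kappa)^m$ admissible sequences, so this takes polynomial time.

For $1\le j\le m$, let $E_j$ be the event that some admissible $\mathbf y$ with
\begin{equation}\label{shell}
\min\big(m,\lfloor|y_1-y_1^*|/K'\rfloor\big)=j
\end{equation}
has at least $j/2$ passes among its first $j$ pairs. These $j$ pairs are false,
because for $i\le j$,
\[
|y_i-y_i^*|\ge K'j-2K(j-1)\ge K'.
\]
Under \eqref{shell}, the number of choices of $y_1$ is at most $(2K'(j+1))^d$ if
$j<m$, and at most $(Kn)^d\le2^m$ if $j=m$. In both cases it is at most
$(4^d\kappa)^j$. Hence there are at most $(4^d\kappa^2)^j$ choices of
$(y_1,\dots,y_j)$. Lemma \ref{dep} and \eqref{eps} give $\pr_\ph(E_j)\le4^{-j}$.

Let $1\le t\le m$. By Lemma \ref{dep},
$\pr_\ph(\tau(\mathbf y^*)\ge t)\le\sum_{j\ge t}4^{-j}$. If $\tau(\mathbf y^*)<t$,
then $\tau(\hat{\mathbf y})<t$ as well. If in addition $|\hat y_1-y_1^*|\ge K't$,
then $E_j$ occurs for some $j\ge t$. Therefore
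\[
\pr_\ph\big(|\hat y_1-y_1^*|\ge K't\big)\le3\cdot4^{-t}.
\]
Since $|\hat\ph(u)-\ph(u)|\le M|\hat y_1-y_1^*|+K'M$, we obtain
\begin{equation}\label{tail}
\pr_\ph\big(|\hat\ph(u)-\ph(u)|\ge K'M(t+1)\big)\le3\cdot4^{-t},\qquad1\le t\le m .
\end{equation}
The error never exceeds $Kn$, and $4^{-m}\le(Kn)^{-2d}$. Summing \eqref{tail} thus
gives $\E_\ph|\hat\ph(u)-\ph(u)|\le3K'M+3\le R$. Finally, $K'M(m+1)\le R\log n$ when
$C_2$ is large. So \eqref{tail} with $t=m$ and a union bound over $u$ prove the
second assertion.
\end{proof}

\section{Proof of the supporting results}

\subsection{Proof of Lemma \ref{forms}}\label{sec:forms}

(1) The two cubes in any term of \eqref{Zdef} have disjoint rows and disjoint
columns. No variable is therefore repeated when the product is expanded, and the
claim follows by induction on $i$.

\smallskip\noindent
(2) The claim is clear for $i=0$. Assume it for $i-1$. Under $\pr_0$, the two
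factors in each term of \eqref{Zdef} are independent, so their product has second
moment at most $1$.

By (1), every monomial $X_UY_W$ of $Z_{i-1}(P)Z_{i-1}(P')$ has the following
property: the $\ell_{i-1}$-cubes that meet $U$ are exactly $\row(P)$ and $\row(P')$,
and those that meet $W$ are exactly $\col(P)$ and $\col(P')$. Group the terms of
\eqref{Zdef} according to the two unordered pairs $\{\row(P),\row(P')\}$ and
$\{\col(P),\col(P')\}$. Distinct monomials are orthogonal under $\pr_0$, so distinct
groups are orthogonal. Two rows can be matched with two columns in only two ways, so
each group has at most two terms. Also,
\[
\#\cP_r(Q)\le\frac12\Big(\frac{\ell_i}{\ell_{i-1}}\Big)^{2d}
\Big(\frac r{\ell_{i-1}}\Big)^{2d}.
\]
Using $(x+y)^2\le2x^2+2y^2$ within each group, we conclude that
\[
\E_0Z_i(Q)^2\le\frac2{L_i}\sum_{r\in\cS_i}
\Big(\frac{\ell_{i-1}^2}{\ell_i\,r}\Big)^{2d}\,\#\cP_r(Q)\le1 .
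\]

\smallskip\noindent
(3) The expectation $\E_\ph X_UY_W$ equals $\rho^{\#U}$ if $U\subset D$ and
$\ph(U)=W$, and it vanishes otherwise. Hence, if $U\cap U'=W\cap W'=\emptyset$,
\[
\E_\ph X_{U\cup U'}Y_{W\cup W'}\ge\E_\ph X_UY_W\cdot\E_\ph X_{U'}Y_{W'}.
\]
Sum this inequality with the nonnegative coefficients provided by (1). \qed

\subsection{Proof of Lemma \ref{cycles}}\label{sec:cycles}

We have $\Lambda_\ph=\prod_{u\in D}q(X_u,Y_{\ph(u)})$, where
$q(x,y)=\sum_{j\ge0}\rho^j\mathrm h_j(x)\mathrm h_j(y)$ is Mehler's kernel and the
$\mathrm h_j$ are the orthonormal Hermite polynomials. Regard $G_\ph$ and
$G_{\ph'}$ as two matchings between $V_n$ and $V_{Kn}$, a common edge being counted
twice. The components of their union are paths and even cycles, and the expectation
factors over the components.

The kernel $q$ has Gaussian integral $1$ in each variable. Integrating from one end
shows that a path contributes $1$. A cycle of length $l$ of $(\ph,\ph')$ is a
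component with $2l$ edges. It contributes the trace of the $2l$-th power of the
operator with kernel $q$, which is $\sum_{j\ge0}\rho^{2lj}=(1-\rho^{2l})^{-1}$. \qed

\subsection{Near coincidences of two random deformations}

The proof of the following bound uses local nondeterminism, as in Berman's estimates
of moments of local times \cite{Be}.

\begin{lem}\label{near}
For $f$ as in \eqref{fdef}, there is $C_1=C_1(d)$ such that
$\E\binom{\mathcal N}m\le(C_1H^{2d+1})^m$ for all $m\ge0$.
\end{lem}

\begin{proof}
Fix distinct sites $u_1,\dots,u_m\in V_n$. Let $r_i$ be the minimum of $2^h$ and the
distances $|u_i-u_{i'}|$, $i'<i$. For each $i$ we choose one of the functions
$\psi_i(u)=\psi(2^{-j_i}u-w_i)$ appearing in \eqref{fdef}, so that
\[
2^{j_i}\ge r_i/4,\qquad\psi_i(u_i)\ge2^{-d},\qquad\psi_i(u_{i'})=0\ \text{ for }i'<i .
\]
If $r_i=1$, take $j_i=0$ and $w_i=u_i$. Otherwise let $2^{j_i}$ be the largest power
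of two not exceeding $r_i/2$, and let $w_i$ be a lattice point nearest to
$2^{-j_i}u_i$. Then $\psi_i$ vanishes at distance $\frac32\,2^{j_i}$ or more from
$u_i$, and $\frac32\,2^{j_i}<r_i$. The three properties force the indices
$(j_i,w_i)$ to be distinct.

Condition on $f'$ and on all coefficients of $f$ other than the $\xi_{j_i,w_i}$. In
each of the $d$ coordinates, the vector $(f(u_i))_{i\le m}$ is an affine function of
the $m$ remaining uniform variables. Its matrix is triangular, with $i$-th diagonal
entry at least $2^{-d-2}\delta r_i$. A change of variables gives
\[
\pr\big(|f(u_i)-f'(u_i)|\le2\text{ for all }i\big)
\le\prod_{i=1}^m\Big(\frac{2^{d+4}}{\delta r_i}\Big)^d .
\]
For fixed $u_1,\dots,u_{i-1}$, the sum over $u_i$ satisfies
\[
\sum_{u_i}r_i^{-d}\le n^d2^{-hd}+(i-1)\sum_{u\in\Z^d:\,0<|u|<n}|u|^{-d}\le C(d)\,iH .
\]
Sum over $u_m,\dots,u_1$ in this order and divide by $m!$. The result is at most
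$(C'(d)\,\delta^{-d}H)^m$, and $\delta^{-d}=(4d^2)^dH^{2d}$.
\end{proof}

\subsection{Proof of Lemma \ref{dep}}\label{sec:dep}

Work first under $\pr_\ph$. Attach to each $v\in\Z^d$ the entry $Y_v$, together with
$X_{\ph^{-1}(v)}$ if $v$ is in the range of $\ph$. The variables attached to
different sites are independent. Whether $(i,y_i)$ passes is determined by the
variables attached to $S_i=W(y_i)\cup W(y_i^*)$.

A window meets at most $(2K')^d$ windows. Each window occurs at most $\kappa$ times
along $\mathbf y$, and at most $\kappa$ times along $\mathbf y^*$. So $S_i$ meets at
most $\Gamma$ of the sets $S_{i'}$, itself included. By greedy selection, any set $I$
of indices contains at least $\#I/\Gamma$ indices whose sets $S_i$ are pairwise
disjoint. If the pairs indexed by $I$ are false, the probability that all of them
pass is thus at most $M^{-\#I/\Gamma}$. A union bound over the sets
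$I\subset\{1,\dots,j\}$ with $\#I\ge j/2$ gives $2^jM^{-j/(2\Gamma)}=\varepsilon^j$.

The same argument with $\mathbf y=\mathbf y^*$ applies to failures. Under $\pr_0$ it
applies with $S_i=W(y_i)$, because the boxes $B_i$ are disjoint and $X$ is
independent of $Y$. \qed

\end{document}
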